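\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[1]{\langle#1\rangle}
\allowdisplaybreaks

\title{The optimal second-order rate for bootstrap coverage\\ of high-dimensional maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koike expanded the bootstrap coverage probability of the maximum of a sum of $n$ independent vectors in $\mathbb R^d$. His remainder is at best of order $\log^3(dn)(\log n)/n$, and his proof requires Stein kernels for the data and the multipliers. For every bootstrap that matches third moments, we obtain an expansion with remainder $O(\log^2(dn)/n)$. It is uniform over all levels in $(0,1)$ and holds throughout the range $\log^2d=o(n)$, including dimensions at which Gaussian approximation fails. The only smoothness we need is Cram\'er's condition on individual coordinates of the data, so two-point multipliers and the empirical bootstrap are covered. The rate is optimal in this whole range when $d\ge n$: for weakly dependent coordinates we compute the limit of the coverage error multiplied by $n/\log^2d$. The limit shows that Mammen's multipliers are the best among those with third moment one. For general multipliers, we reduce the remainder in Koike's own formula to $O(\log^3(dn)/n)$.
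\end{abstract}

\section{Introduction}

Consider independent centered random vectors $X_1,\dots,X_n$ in $\mathbb R^d$, and write
\[
S_n=\frac1{\sqrt n}\sum_{i=1}^nX_i,\qquad \Sigma=\Cov[S_n],\qquad T_n=\max_{j\le d}S_{n,j},\qquad L=\log(dn).
\]
Simultaneous inference on $d$ means requires the quantiles of $T_n$. These are usually estimated by the conditional quantiles $\hat c_p$ of $T_n^*=\max_jS^*_{n,j}$ given the data. In the wild bootstrap, $S_n^*=n^{-1/2}\sum_iw_i(X_i-\bar X)$ with i.i.d.\ multipliers $w_i$. In the empirical bootstrap, $S_n^*=n^{-1/2}\sum_i(X_i^*-\bar X)$ with the $X_i^*$ drawn from the sample. We study the coverage error $P(T_n\ge\hat c_{1-\alpha})-\alpha$.

Chernozhukov, Chetverikov and Kato \cite{CCK13,CCK17} showed that this error can vanish while $\log d$ grows like a power of $n$. Their rates were improved in \cite{DZ20,CCKK22} and, for well-conditioned $\Sigma$, in \cite{FK21,Lo22,CCK23}. Sharp and nearly sharp bounds for the underlying Gaussian approximation have since appeared in \cite{AL26,LM26,CCKK26a}. For bounded data with cancelling third moments and a correlation gap, \cite{CCKK26b} identifies the Gaussian approximation rate as $\sqrt{\log d/n}+\log^2d/n$. All these bounds are of order at least $n^{-1/2}$.

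Koike \cite{Ko24} took the step to second order. Let $Z\sim N(0,\Sigma)$ and $\gamma=\E[w_1^3]$, and let $\sigma_*^2$ be the least eigenvalue of $\Sigma$. For sub-exponential data and $\varepsilon<\alpha<1-\varepsilon$, his Theorem 2.3 states that
\begin{equation}\label{koike}
P(T_n\ge\hat c_{1-\alpha})=\alpha-(1-\gamma)Q_Z(\alpha)-R_Z(\alpha)+O\Big(\frac{\varsigma_d^3}{\sigma_*^3}\frac{L^3\log n}{n}\Big).
\end{equation}
Here $Q_Z,R_Z$ are defined in \eqref{QR} below, and $\varsigma_d^2=\Var[\max_jZ_j]\log d$ can be of order $\log d$. Both the data and the multipliers must have Stein kernels. He deduced a blessing of dimensionality: if $\gamma=1$, $d\ge n$, and $\Sigma$ has constant diagonal and bounded spectrum, then the correction terms are absorbed by the remainder.

Song and Feng \cite{SF26} carried this theory over to the $k$-th largest coordinate. For self-normalized sums, Das \cite{Da26} obtained coverage error $O(L^3/n)$ for a double wild bootstrap, under two-sided spectral bounds and a multivariate Cram\'er condition. Jirak and Peer \cite{JP26} calibrate maxima to any order without resampling, for weakly dependent coordinates and polynomial dimension. These works do not determine the true size of the remainder in \eqref{koike}, or the range of dimensions in which a second-order expansion exists.

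We answer both questions when third moments are matched.
\begin{itemize}
\item The expansion holds with remainder $CL^2/n$, uniformly over $0<\alpha<1$, whenever $L^2\le n$ (Theorem \ref{thm:main}). Gaussian approximation generally fails once $L^3$ exceeds $n$, so we compute the correction term from a skewed reference law.
\item For $d\ge n$, the rate $L^2/n$ is attained throughout this range, and we find the constant (Theorem \ref{thm:exact}). It accounts for the ranking of bootstrap methods in the simulations of \cite{Ko24}, whose explanation was left open there.
\end{itemize}
Without third-moment matching, we prove \eqref{koike} with remainder $CL^3/n$. Our hypotheses are weaker than those of \cite{Ko24}, and they allow discrete multipliers and the empirical bootstrap. We do keep the lower bound on the eigenvalues of $\Sigma$. We do not treat the double bootstrap, and we do not prove that the exponent $3$ in the unmatched case is optimal.

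Our main tool is a derivative bound for smoothed distribution functions of \emph{non-Gaussian} sums (Lemma \ref{lem:der}). It has the same dependence on $d$ as the Gaussian bounds of \cite{AHT98,FK21}, but needs only a very small amount of smoothing. Several other ingredients are borrowed. Soft-max and logistic smoothing are standard in this area \cite{CCK13,CCKK26a}. The interpolation in Proposition \ref{prop:comp} is a randomized Lindeberg scheme in the spirit of \cite{DZ20,CCKK22}. Matching three moments by a law with a Gaussian component appears in \cite{Zh20,CCK23}. The approximate inverse in Lemma \ref{lem:der} resembles that of \cite{JM14}, and band-limited majorants go back to Esseen. Absorbing the linear part of $\hat c_{1-\alpha}$ into the summands follows \cite{Ha92,Ko24}.

Section \ref{sec:main} states the results, and Sections \ref{sec:p1} and \ref{sec:p2} prove them. Auxiliary inequalities are in the appendix.

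\paragraph{Notation}
For tensors, $\ip{\cdot,\cdot}$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the entrywise inner product and norms. For vectors, $|x|$ is the Euclidean norm, $x^\vee=\max_jx_j$, and inequalities are coordinatewise. We write $e_j$ for the standard basis vectors and $\one=\sum_je_j$. For scalar random variables, $\|\cdot\|_p$ and $\|\cdot\|_{\psi_1}$ are the $L^p$ and sub-exponential norms. The standard normal density and distribution function are $\phi$ and $\Phi=1-\bar\Phi$. We put
\[
\overline{X^k}=\frac1n\sum_iX_i^{\otimes k},\qquad M_k=\E[\overline{X^k}],\qquad F_W(x)=P(W\le x).
\]
If $g$ is a function on $\mathbb R^d$ and $t\in\mathbb R$, then $g(t)$ and $\nabla^kg(t)$ denote values at $t\one$, and primes denote derivatives in $t$. Thus $f_W=F_W'$ is the density of $W^\vee$. Its $p$-quantile is $c_p^W$. A star on $P$ or $\E$ means conditioning on the data, and $\hat F(t)=P^*(T_n^*\le t)$. We assume $n\ge3$.

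\section{Main results}\label{sec:main}

We assume throughout that, for some $b,\sigma_*,\eta>0$,
\begin{gather}
\max_{i,j}\|X_{ij}\|_{\psi_1}\le b,\qquad \Sigma\succeq\sigma_*^2I_d,\label{A1}\\
\frac1n\sum_{i=1}^n|\E[e^{\ii\theta X_{ij}}]|^2\le1-\eta\qquad\text{for all $j$ and }1\le b|\theta|\le\sqrt n.\label{A2}
\end{gather}
The multipliers are independent of the data and satisfy $\E[w_1]=0$, $\E[w_1^2]=1$ and $\|w_1\|_{\psi_1}\le b_w$. Unless stated otherwise, each result also applies to the empirical bootstrap. In that case $w_1$ stands for a centered Poisson variable with variance one, so that $\gamma=1$ and $\E[w_1^4]=4$. Positive constants $c,C$ depend only on $b/\sigma_*$, $\eta$ and $b_w$, and on the orders of the derivatives involved.

\begin{rmk}[Relation to Stein kernels]\label{rmk:stein}
In \cite{Ko24}, each $X_i$ has a Stein kernel whose entries have $\psi_{1/2}$-norm at most $b^2$. This implies \eqref{A2} with $\eta$ depending only on $b/\sigma_*$; see Lemma \ref{lem:stein}. The multipliers there are bounded or Gaussian. Hence our assumptions are weaker.
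\end{rmk}

\subsection{A skewed reference distribution}

Let $\upsilon_1,\dots,\upsilon_n$ be Bernoulli variables with mean $1/8$, independent of each other, of $Z$ and of the data. Define
\[
V=\frac{Z}{\sqrt2}+\frac2{\sqrt n}\sum_{i=1}^n\upsilon_iX_i.
\]
This vector has a smooth density, and its first three moments are those of $S_n$.

\begin{theorem}[Approximation of the distribution function]\label{thm:ref}
$\sup_{x\in\mathbb R^d}|P(S_n\le x)-F_V(x)|\le CL^2/n$.
\end{theorem}

\subsection{Expansion of the coverage probability}

For $W\in\{Z,V\}$ and $t=c^W_{1-\alpha}$, put
\begin{equation}\label{QR}
Q_W(\alpha)=-\frac{\ip{M_3,\nabla^3F_W(t)}}{6\sqrt n},\qquad
R_W(\alpha)=\frac{\ip{M_3\otimes\one,\nabla^2F_W(t)^{\otimes2}}}{2\sqrt n\,f_W(t)}.
\end{equation}
For $W=Z$ these are the quantities $Q_n(c^G_{1-\alpha})$ and $\E[R_n(\alpha)]$ of \cite{Ko24}.

\begin{theorem}[Coverage expansion]\label{thm:main}
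\begin{enumerate}
\item[(a)] Suppose that third moments are matched, that is, $\gamma=1$ or $M_3=0$. If $L^2\le n$, then
\[
\sup_{0<\alpha<1}\big|P(T_n\ge\hat c_{1-\alpha})-\{\alpha-R_V(\alpha)\}\big|\le C\frac{L^2}n.
\]
\item[(b)] For arbitrary $\gamma$ and $M_3$, if $L^3\le n$, then
\[
\sup_{0<\alpha<1}\big|P(T_n\ge\hat c_{1-\alpha})-\{\alpha-(1-\gamma)Q_Z(\alpha)-R_Z(\alpha)\}\big|\le C\frac{L^3}n.
\]
\end{enumerate}
\end{theorem}

If $M_3=0$, then $R_V=0$, and the coverage error is $O(L^2/n)$ for any multipliers. For skewed data we obtain a sharper form of Koike's blessing of dimensionality.

\begin{corollary}\label{cor:bless}
Suppose that $\gamma=1$, that $\Sigma_{jj}=\sigma^2$ for all $j$, and that $\Sigma\preceq K\sigma^2I_d$. For $\varepsilon\in(0,1)$, with $C$ depending also on $K$ and $\varepsilon$,
\[
\sup_{0<\alpha\le1-\varepsilon}|P(T_n\ge\hat c_{1-\alpha})-\alpha|\le C\Big(\frac{L^2}n+\sqrt{\frac{L^3}{dn}}\Big).
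\]
\end{corollary}

\begin{rmk}[Proof strategy]
When $L^3\gg n$, the bound $L\|\overline{X^2}-\Sigma\|_\infty$ no longer controls the fluctuation of $\hat F$. We expand $\hat F$ by Hoeffding's decomposition instead, which is possible because Lemma \ref{lem:der} applies to the bootstrap law itself. The factor $\varsigma_d$ and the restriction on $\alpha$ disappear because the random errors are bounded in terms of the density of $V^\vee$ at the relevant quantile. The factor $\log n$ disappears because each quadratic error term is independent of one of three blocks of the sample.
\end{rmk}

\subsection{The exact coverage error}

\begin{theorem}[Limit of the coverage error]\label{thm:exact}
Let $n\to\infty$ with $d\ge n$, and keep $b,\sigma_*,\eta,K$ and the law of $w_1$ fixed. Suppose that the $X_i$ are i.i.d., $\Sigma_{jj}=1$, $\Sigma\preceq KI_d$, and
\begin{equation}\label{weak}
\frac1d\sum_j\E[X_{1j}^4]\to m_4,\qquad \frac1{d^2}\sum_{j,k}|\Cov[X_{1j}^2,X_{1k}^2]|\to0.
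\end{equation}
Suppose also that either $M_3=0$ and $\log^2d=o(n)$, or $\gamma=1$ and $\log^3d=o(n)$. Fix $\alpha\in(0,1)$ and put $\ell=-\log(1-\alpha)$. Then
\[
\frac n{\log^2d}\{P(T_n\ge\hat c_{1-\alpha})-\alpha\}\to-\frac{(1-\alpha)\ell}6\times
\begin{cases}(\E[w_1^4]-1)(m_4-3\ell)&\text{(wild bootstrap)},\\
3(m_4-1-2\ell)&\text{(empirical bootstrap)}.\end{cases}
\]
\end{theorem}

Standard Gaussian data and multipliers give a nonzero limit when $\ell\ne1$. Hence Theorem \ref{thm:main}(a) is optimal along every sequence with $d\ge n$ and $\log^2d=o(n)$.

\begin{rmk}[Choice of multipliers]
Pearson's inequality says that $\E[w_1^4]\ge1+\gamma^2$, with equality only for two-point laws. So Mammen's law \cite{Ma93} minimizes the absolute value of the limit subject to $\gamma=1$. When $M_3=0$, Rademacher multipliers make the limit zero.

Table 2 of \cite{Ko24} (Design II, $n=200$, $\rho=0.2$, where $m_4=9$) reports rejection rates $0.101$, $0.085$, $0.071$ and $0.062$ at level $0.1$ for the Rademacher, Mammen, Gaussian and empirical bootstraps. The shortfalls are roughly in the proportions $0:1:1.9:2.5$. Theorem \ref{thm:exact} gives $0:1:2:2.7$.
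\end{rmk}

\section{Proof of Theorem \ref{thm:ref}}\label{sec:p1}

We rescale so that $b=1$. We may assume that $\Delta:=L^2/n$ is below a small constant. In particular, $n$ is large and $L\le\sqrt n$. Put
\[
\kappa=10^{-3},\qquad\beta=n^{-1/2+\kappa},\qquad\lambda=n^{5/12},\qquad\mu=\lambda n^{3\kappa}.
\]
We often use $\sqrt L/\lambda\le n^{-1/6}$ and $n^{5\kappa}\sqrt{L/n}\le n^{-1/5}\le\Delta^{1/5}$. For a smooth function $g$ on $\mathbb R^d$, we write
\[
g=\cO(a)\quad\text{if}\quad\sup_x\|\nabla^kg(x)\|_1\le C_kL^{k/2}a\ \text{ for every }k\ge0.
\]

\subsection{Regular sums}

For a sum $W=\sum_{i=1}^n\xi_i$ of independent centered vectors, put $\cD_W(\theta)^2=\sum_i(1-|\E[e^{\ii\theta\cdot\xi_i}]|^2)$. Each term equals $\frac12\E|e^{\ii\theta\cdot\xi_i}-e^{\ii\theta\cdot\xi_i'}|^2$, where $\xi_i'$ is an independent copy. Hence $\cD_W$ is subadditive and $\cD_W(\theta)\le\|\theta\cdot W\|_2$.

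\begin{definition}
The sum $W$ is \emph{regular} if, for some $s\in[c,1]$,
\begin{equation}\label{reg}
\|\xi_i\|_\infty\le\beta,\qquad\max_j\sum_i\E[\xi_{ij}^4]\le C/n,\qquad\|\Cov[W]-s\Sigma\|_\infty\le Cn^{-1/8}.
\end{equation}
For $2\sqrt n\le\Omega\le n$, it is \emph{$\Omega$-regular} if also $\cD_W(ue_j)\ge c\sqrt n$ for all $j$ and $\sqrt n\le|u|\le\Omega$.
\end{definition}

We need two elementary facts. First, if $W$ is $\Omega$-regular, there is a constant $c_1>0$ such that
\begin{equation}\label{cross}
\cD_W(\theta)\ge c\min\{|\theta|,\sqrt n\}\quad\text{for }\theta=ue_j+u'e_k,\ j\ne k,\ |u|\le\Omega,\ |u'|\le2c_1\sqrt n,
\end{equation}
and likewise for $\theta=ue_j$. For $|\theta|\le c\sqrt n$ this follows from \eqref{reg} and $1-\cos x\ge x^2/2-x^4/24$. Subadditivity extends it to all $ue_j$ with $|u|\le\Omega$, and then to the stated range if $c_1$ is small.

Second, for fixed $m$, a regular sum splits into $m$ regular sums over disjoint blocks of indices, and the same holds for $\Omega$-regular sums. To see this, assign the indices to blocks at random. By Hoeffding's inequality, with positive probability every block has covariance within $C\beta^2\sqrt{nL}$ of $\Cov[W]/m$ entrywise, and has $\cD^2(ue_j)$ within $C\sqrt{nL}$ of $\cD_W^2(ue_j)/m$ for all $j$ and all integers $|u|\le n$. Integers suffice because $\cD$ is Lipschitz in $u$.

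\subsection{Derivative bounds}

Let $q(u)=1/(1+e^{-\lambda u})$ and $h(y)=\prod_j\{1-q(y_j)\}$. We call a family of functions \emph{admissible} if it is indexed by the $r$-tuples $J=(j_1,\dots,j_r)$ of distinct indices, for a fixed $r\ge0$, and has the form
\[
h_J(y)=\prod_{s=1}^r\psi_s(y_{j_s})\prod_{l\notin J}\{1-q(y_l)\},\qquad|\psi_s^{(k)}|\le C_k\mu^kq\quad(k\ge0).
\]
For a finite family $\varphi=(\varphi_a)$, put $|\varphi|_k=\sup_x\sum_a\|\nabla^k\varphi_a(x)\|_1$ and $P_W\varphi=(\E[\varphi_a(\cdot+W)])_a$. We have $|q^{(k)}|\le C_k\lambda^kq$, and the products $\prod_{j\in J}q(y_j)\prod_{l\notin J}\{1-q(y_l)\}$ sum to one over all subsets $J$. Hence $|\varphi|_k\le C_k\mu^k$ for every admissible family $\varphi$.

\begin{lemma}\label{lem:der}
If $W$ is regular and $\varphi$ is admissible, then $|P_W\varphi|_k\le C_kL^{k/2}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} By \eqref{reg} and \eqref{A1}, $|\theta_j|\le C\|\theta\cdot W\|_2+Cn^{-1/16}\|\theta\|_1$ for all $\theta\in\mathbb R^d$. The Hahn--Banach theorem therefore gives $\theta^j\in\mathbb R^d$ with $\|\theta^j\cdot W\|_2\le C$ and $\|\Cov[W]\theta^j-e_j\|_\infty\le Cn^{-1/16}$. Let $g_{ij}$ be the centered version of $(\theta^j\cdot\xi_i)1\{|\theta^j\cdot\xi_i|\le n^\kappa\beta\}$. Chebyshev's and Bernstein's inequalities give
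\[
\Big\|\sum_i\E[g_{ij}\xi_i]-e_j\Big\|_\infty\le Cn^{-\kappa},\qquad\E\max_j\Big|\sum_ig_{ij}\Big|\le C\sqrt L.
\]
For smooth $g$ we have $\E[g_{ij}g(W)]=\E[g_{ij}\{g(W)-g(W-\xi_i)\}]$. By Taylor's formula, this equals $\E[g_{ij}\xi_i]\cdot\E[\nabla g(W)]$ up to an error of at most $Cn^\kappa\beta^3\int_0^1\E\|\nabla^2g(W-u\xi_i)\|_1du$. Summing over $i$, we find for any family $(\varphi_a)$ and any labels $j(a)$ that
\begin{equation}\label{ibp}
\sum_a|\E[\partial_{j(a)}\varphi_a(x+W)]|\le C\big(\sqrt L|\varphi|_0+n^{-\kappa}|\varphi|_1+n^{-1/2+4\kappa}|\varphi|_2\big).
\end{equation}

\textbf{Step 2.} Let $W_1,W_2,\dots$ be independent regular sums, and put $P_m=P_{W_1+\dots+W_m}$. We show by induction on $m$ that, for all admissible $\varphi$ and all $k$,
\begin{equation}\label{ind}
|P_m\varphi|_k\le C_{k,m}(L^{k/2}+n^{-m\kappa}\mu^k).
\end{equation}
This is clear if $m=0$ or $k=0$. Let $k\ge1$ and $\varphi=(h_J)$. If $l\notin J$, then $\partial_lh_J=\partial_l\tilde h_{(J,l)}$, where $\tilde\varphi=(\tilde h_{(J,l)})$ is the admissible family with the additional factor $\psi_{r+1}=-q$. If $l\in J$, there are only $r$ choices of $l$. So the $k$-th derivatives of $P_m\varphi$ can be listed as $\partial_{j(a)}\omega_a$ for a family $\omega$ with
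\[
|\omega|_s\le r|P_m\varphi|_{k-1+s}+|P_m\tilde\varphi|_{k-1+s}\qquad(s\ge0).
\]
Apply \eqref{ibp} to $\omega$ and $W_{m+1}$. Both $\sqrt L/\mu$ and $n^{-1/2+4\kappa}\mu$ are at most $n^{-\kappa}$, so we obtain \eqref{ind} for $m+1$. Finally, split $W$ into $m\ge k/\kappa$ regular blocks.
\end{proof}

Let $N(y)=\sum_jq(y_j)$, and let $\mathcal S_k(y)$ be the $k$-th elementary symmetric polynomial in the $q(y_j)$. We have $k!\,\mathcal S_k\ge N(N-1)\cdots(N-k+1)$ when $N\ge k$. Also $h\mathcal S_k=(-\lambda)^{-k}\sum_{|J|=k}\partial_Jh$. Lemma \ref{lem:der} thus gives
\begin{equation}\label{Sk}
\E[(h\mathcal S_k)(W-x)]\le C_k(\sqrt L/\lambda)^k.
\end{equation}

\begin{lemma}\label{lem:freeze}
If $W$ is regular and $Y=W-x$, then $\sum_je^{\lambda(Y_j-Y^\vee)}\le400e$ with probability at least $1-Cn^{-20}$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails. At the least $t\in\lambda^{-1}\mathbb Z$ with $t\ge Y^\vee$, we have $N(Y-t\one)>200$. Raising $t$ by $1/\lambda$ divides $N$ by at most $e$, and $N\le1$ after $\lceil\log d\rceil$ such steps. So at one of these grid points, $200<N\le200e$ and all $q(Y_j-t)\le1/2$. There $h\mathcal S_{200}\ge c$. Since $\|W\|_\infty\le n\beta$, this point belongs to a deterministic set of at most $Cn$ points. Apply \eqref{Sk} and a union bound.
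\end{proof}

\subsection{Removing the smoothing}

\begin{lemma}\label{lem:high}
Let $W$ be $\Omega$-regular, and let $|\varphi|_k\le C_k\lambda^k$ for all $k$. Let $\theta_a$ be vectors as in \eqref{cross} that have a common length of at least $\mu$ and take at most $d^2$ values. Then $\sum_a|\E[e^{\ii\theta_a\cdot W}\varphi_a(W-x)]|\le Cn^{-20}$.
\end{lemma}

\begin{proof}
Put $\vartheta=\min\{|\theta_a|,\sqrt n\}$ and $z_{ia}=1-e^{-\ii\theta_a\cdot\xi_i}\E[e^{\ii\theta_a\cdot\xi_i}]$. Then
\[
|z_{ia}|\le4n^{\kappa-1/2}\vartheta,\qquad\sum_i\E[z_{ia}]=\cD_W(\theta_a)^2\ge c\vartheta^2,\qquad\E[z_{ia}e^{\ii\theta_a\cdot\xi_i}]=0.
\]
Consequently, for bounded $g$,
\begin{multline*}
\cD_W(\theta_a)^2\E[e^{\ii\theta_a\cdot W}g(W)]=\sum_i\E[z_{ia}e^{\ii\theta_a\cdot W}\{g(W)-g(W-\xi_i)\}]\\
-\E\Big[e^{\ii\theta_a\cdot W}g(W)\sum_i(z_{ia}-\E[z_{ia}])\Big].
\end{multline*}
Use the mean value theorem in the first term, and Hoeffding's maximal inequality over $a$ in the second. This gives
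\[
\sum_a|\E[e^{\ii\theta_a\cdot W}\varphi_a(x+W)]|\le Cn^{2\kappa}\vartheta^{-1}(|\varphi|_1+\sqrt L|\varphi|_0).
\]
The same bound applies to derivatives. So the family $x\mapsto\E[e^{\ii\theta_a\cdot W}\varphi_a(x+W)]$ has $|\cdot|_k\le C_kn^{-\kappa}\lambda^k$. Split $W$ into $20/\kappa$ blocks and iterate.
\end{proof}

Define $\chi(u)=1+e^{\lambda u}$ for $u\le0$ and $\chi(u)=-1-e^{-\lambda u}$ for $u>0$. Then $|\chi|\le2$, its total variation is $6$, and
\begin{equation}\label{prod}
1\{y\le0\}=h(y)\prod_j\{1+(\chi q)(y_j)\}.
\end{equation}
Fix an even real Schwartz function $\mathsf k$ whose Fourier transform is $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. Write $g_s$ for the convolution of $g$ with $s\mathsf k(s\,\cdot)$. Set
\[
H(y)=h(y)\Big\{1+\sum_j(\chi_\mu q)(y_j)+\sum_{j<k}(\chi_\mu q)(y_j)(\chi_\mu q)(y_k)\Big\},\qquad G_W(x)=\E[H(W-x)].
\]
The three parts of $H$ are sums of admissible families. By Lemma \ref{lem:der}, $G_W=\cO(1)$ whenever $W$ is a regular sum plus an independent vector.

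\begin{proposition}\label{prop:smooth}
If $W$ is $\Omega$-regular, then $\sup_x|F_W(x)-G_W(x)|\le C(L/n+\sqrt L/\Omega)$.
\end{proposition}

\begin{proof}
Let $Y=W-x$. Expand the product in \eqref{prod} and keep the terms with at most two factors $\chi q$. If $N(y)\le400e$, the discarded terms are at most $Ch\mathcal S_3$ in absolute value. Otherwise the retained terms are at most $Ch(1+N^2)\le Ch\mathcal S_3$. So the error is at most $Ch\mathcal S_3+1\{y\le0,\,N(y)>400e\}$. By \eqref{Sk} and Lemma \ref{lem:freeze}, its expectation is at most $C(\sqrt L/\lambda)^3+Cn^{-20}\le CL/n$.

It remains to replace $\chi$ by $\chi_\mu$ in the positive linear functionals
\[
\mathcal L_1(g)=\sum_j\E[g(Y_j)q(Y_j)h(Y)],\qquad\mathcal L_2(g)=\sum_{j\ne k}\E[g(Y_j,Y_k)q(Y_j)q(Y_k)h(Y)].
\]
The convolution $\omega$ of the Fej\'er kernel with the Cauchy density is integrable, has spectrum in $[-1,1]$, and satisfies $\omega(y)\ge c/(1+y^2)$. Therefore
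\[
|\chi-\chi_s|\le\omega^s:=C\int\omega(s(\cdot-y))\,|d\chi|(y),
\]
where $\omega^s$ has spectrum in $[-s,s]$ and integral at most $C/s$. Take $s=c_1\sqrt n$ and $u=\Omega/2$. Then $|\chi-\chi_u|\le\omega^u$ and
\[
\big|\chi\otimes\chi-\chi_s\otimes\chi_s-(\chi_u-\chi_s)\otimes\chi_s-\chi_s\otimes(\chi_u-\chi_s)\big|\le\omega^s\otimes\omega^s+C\omega^u\otimes1+C\,1\otimes\omega^u.
\]

We claim that in $\mathcal L_1(\chi_u)$, in $\mathcal L_1(\omega^u)$, and in $\mathcal L_2$ of each band-limited product just displayed, every factor $g$ can be replaced by $g_\mu$ at a cost of $O(n^{-19})$. Each factor is a multiple of $1$ or $\chi_1$ plus a function whose Fourier transform has integral norm $O(\log n)$, because $|\hat\chi(\theta)|\le C/|\theta|$. The functions $1$ and $\chi_1$ are unchanged by the replacement and can be included in the family $\varphi$ of Lemma \ref{lem:high}. The difference is then a superposition of characters to which that lemma applies. This proves the claim.

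Since $(\chi_s)_\mu=(\chi_u)_\mu=\chi_\mu$, the main terms become $\mathcal L_1(\chi_\mu)$ and $\mathcal L_2(\chi_\mu\otimes\chi_\mu)$. To bound the other terms, let $g=(\omega^s)_\mu$. It has integral norm at most $C/s$, and $|g^{(k)}|\le C_k\mu^{k+1}/s$. Hence $\psi(y)=s\int_{-\infty}^ygq(1-q)$ satisfies $|\psi^{(k)}|\le C_k\mu^kq$, and
\[
g(y_j)q(y_j)h(y)=s^{-1}\partial_j\Big[\psi(y_j)\prod_{l\ne j}\{1-q(y_l)\}\Big].
\]
The same holds with $u$ in place of $s$. For $g=1$ it holds with $\psi=q$ and $\lambda$ in place of $s$. By Lemma \ref{lem:der}, these terms are at most $C\{\sqrt L/u+L/s^2+L/(u\lambda)\}$.
\end{proof}

\subsection{Comparison of cumulants}

\begin{proposition}\label{prop:comp}
Let each of $W,W'$ be a regular sum plus an independent centered Gaussian vector, possibly zero. Let $\Gamma_k$ be the $k$-th cumulant tensor of $W$ minus that of $W'$, and put $\varrho=L\|\Gamma_2\|_\infty+L^{3/2}\|\Gamma_3\|_\infty+\Delta$. Then $G_W-G_{W'}=\cO(\varrho)$ and
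\[
G_W=G_{W'}+\sum_{k=2}^4\frac{(-1)^k}{k!}\ip{\Gamma_k,\nabla^kG_{W'}}+\cO(\varrho^2+\Delta^{6/5}).
\]
If $H$ is replaced by a function that is $\cO(1)$, this holds without the last condition in \eqref{reg}.
\end{proposition}

\begin{proof}
Write $W=\sum_i\xi_i+Z_0$ and $W'=\sum_i\xi_i'+Z_0'$, taken independent. Independently for each $i$, let $\xi_i^t$ be $\xi_i$ with probability $t$ and $\xi_i'$ otherwise. Let $G_t$ be the function $G$ of $\sum_i\xi_i^t+\sqrt tZ_0+\sqrt{1-t}Z_0'$, and let $G_t^i$ be the same with $\xi_i^t$ omitted. Both are $\cO(1)$, and
\[
\partial_tG_t=\tfrac12\ip{\Cov[Z_0]-\Cov[Z_0'],\nabla^2G_t}+\sum_i\E[G_t^i(\cdot-\xi_i)-G_t^i(\cdot-\xi_i')].
\]
Expand to fourth order, and substitute $G_t^i=G_t-\frac12\ip{\Cov[\xi_i^t],\nabla^2G_t}+\cO(\beta^3L^{3/2})$. Since $n\beta^5L^{5/2}\le\Delta^{6/5}$, we obtain
\[
\partial_tG_t=\tfrac12\ip{\Gamma_2,\nabla^2G_t}-\tfrac16\ip{\Gamma_3,\nabla^3G_t}+\tfrac1{24}\ip{\Gamma_4(t),\nabla^4G_t}+\cO(\Delta^{6/5}),
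\]
where $\Gamma_4(t)=\sum_i\{\E[\xi_i^{\otimes4}-\xi_i'^{\otimes4}]-6(\Cov[\xi_i]-\Cov[\xi_i'])\otimes\Cov[\xi_i^t]\}$. By \eqref{reg} and H\"older's inequality, $\|\Gamma_4(t)\|_\infty\le C/n$. Hence $G_t-G_0=\cO(\varrho)$. Now replace $G_t$ by $G_0$ on the right and integrate. The symmetrization of $\int_0^1\Gamma_4(t)dt$ is $\Gamma_4$.
\end{proof}

\subsection{Truncation and completion of the proof}

Put $\tau=n^{\kappa/4}$. For each $i$, toss an independent coin with success probability $e^{-\tau/2}$. Let $\mathcal E_{ij}$ be the event that this coin succeeds or $|X_{ij}|>\tau$. Set $\tilde X_{ij}=\E[X_{ij}\mid\mathcal E_{ij}]$ on $\mathcal E_{ij}$, and $\tilde X_{ij}=X_{ij}$ elsewhere. Then $P(\mathcal E_{ij})\le3e^{-\tau/2}$, and $\tilde X_{ij}$ is centered with $|\tilde X_{ij}|\le2\tau$ and $\|\tilde X_{ij}\|_{\psi_1}\le1$. Condition \eqref{A2} persists with $\eta/2$.

Mixed moments of any fixed order change by $O(e^{-c\tau})$. Below, such changes are only multiplied by powers of $n$, so we omit them.

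\begin{lemma}\label{lem:trunc}
Let $|a_i|\le C\tau$ be constants such that $n^{-1/2}\sum_ia_i\tilde X_i$ is regular. Put $Y=n^{-1/2}\sum_ia_iX_i-x$, and define $\tilde Y$ in the same way from the $\tilde X_i$. Then $P(Y^\vee\ne\tilde Y^\vee)\le Cn^{-20}$.
\end{lemma}

\begin{proof}
Let $I_j=\{i:\mathcal E_{ij}\text{ occurs}\}$ and
\[
\Xi=\sum_{j:I_j\ne\emptyset}(e^{\lambda Y_j}+e^{\lambda\tilde Y_j})\Big/\sum_ke^{\lambda\tilde Y_k}.
\]
Let $\tilde Y^I$ be $\tilde Y$ with the summands in $I$ omitted. On $\{I_j=I\}$, the $j$-th term of $\Xi$ is at most
\[
2\,\frac{e^{\lambda\tilde Y_j^I}}{\sum_ke^{\lambda\tilde Y_k^I}}\prod_{i\in I}2e^{|X_{ij}|/2}1_{\mathcal E_{ij}}.
\]
The ratio is independent of the product and sums to one over $j$. Hence $\E[\Xi]\le2\sum_{I\ne\emptyset}(Ce^{-\tau/4})^{|I|}\le Cne^{-\tau/4}$. If $\Xi<1/(400e)$ and the conclusion of Lemma \ref{lem:freeze} holds for $\tilde Y$, then $\max\{Y_j,\tilde Y_j\}<\tilde Y^\vee$ whenever $I_j\ne\emptyset$. All other coordinates of $Y$ and $\tilde Y$ agree.
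\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ref}]
Let $S$ and $\tilde V$ be $S_n$ and $V$ built from the $\tilde X_i$. Apply Lemma \ref{lem:trunc}, conditionally on $Z$ and the $\upsilon_i$ in the case of $V$. The weights $2\upsilon_i$ give a regular sum with probability $1-O(n^{-20})$, by Hoeffding's inequality. Thus
\begin{equation}\label{tr}
|F_{S_n}-F_S|+|F_V-F_{\tilde V}|\le Cn^{-20}.
\end{equation}
By \eqref{A2}, both $S$ and $\tilde V-Z/\sqrt2$ are $(n/2)$-regular. Propositions \ref{prop:smooth} and \ref{prop:comp} give
\begin{equation}\label{three}
|F_S-G_S|+|F_{\tilde V}-G_{\tilde V}|\le CL/n,\qquad G_S-G_{\tilde V}=\cO(\Delta).\qedhere
\end{equation}
\end{proof}

\section{Proofs of the coverage results}\label{sec:p2}

We keep the conventions of Section \ref{sec:p1}. Write $F=F_V$, $f=f_V$ and
\[
v(t)=f(t)/\sqrt L,\qquad\Lambda(t)=\log(e+1/v(t)).
\]
By Lemma \ref{lem:local}, $v\le C$ and
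\begin{equation}\label{loc}
\|\nabla^kF(t)\|_1\le C_kL^{k/2}v(t)\Lambda(t)^{k-1}\qquad(k\ge1).
\end{equation}
In particular $|v'|\le C\sqrt Lv\Lambda$. So $v$ changes by at most a factor $2$ over a distance $c/(\sqrt L\Lambda)$.

For a $k$-tensor $\mathsf T$, define $\|\mathsf T\|_*=\sup\|\ip{Y_1\otimes\dots\otimes Y_k,\mathsf T}\|_{30}$. The supremum is over jointly distributed random vectors whose coordinates have $\psi_1$-norm at most one. Then $\|\mathsf T\|_*\le C\|\mathsf T\|_1$. Contraction with $\one$, $\Sigma$ or $M_l$ increases this norm by at most a constant factor. From \eqref{tr}, \eqref{three} and Lemma \ref{lem:LK}, we get
\begin{equation}\label{star}
\|\nabla^k(G_S-F)\|_*+\|\nabla^k(G_{\tilde V}-F)\|_*\le CL^{k/2}\Delta^{0.9},\qquad\|\nabla^k(F_{\tilde V}-F)\|_*\le CL^{k/2}n^{-9}.
\end{equation}
We write $Y=O_{30}(a)$ if $Y$ agrees, outside an event of probability $Cn^{-10}$, with a variable whose $L^{30}$ norm is at most $Ca$.

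Truncate the multipliers in the same way as the data; they change with probability $O(ne^{-c\tau})$. Given the resampling variables, $S_n^*=n^{-1/2}\sum_ia_iX_i$, where $a_i$ is $w_i-\bar w$ or a multinomial count minus one. These weights satisfy the hypothesis of Lemma \ref{lem:trunc} with probability $1-O(n^{-20})$, by Hoeffding's inequality. For multinomial counts, use that they are Poisson variables conditioned on an event of probability at least $c/\sqrt n$. By Markov's inequality, outside an event of probability $Cn^{-10}$, truncation leaves $T_n$ unchanged and changes $\hat F$ uniformly by at most $n^{-10}$.

From now on $X_i,w_i$ denote the truncated variables and $T=S^\vee$. The symbols $S_n,V,\Sigma,M_k$ keep their original meaning.

\subsection{Linear perturbations of the statistic}

Let $a$ be a square-integrable random variable, and put $\mathfrak m=\Cov[S_n,a]$ and $r(t)=\mathfrak m^\top\nabla^2F(t)\one$. Write $Z/\sqrt2=Z_1+Z_2$ with independent $N(0,\Sigma/4)$ vectors. Set
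\[
\zeta=4\mathfrak m^\top\Sigma^{-1}Z_1,\qquad g(t)=P(V^\vee\le t\mid Z_1,V-Z/\sqrt2).
\]
Then $\Cov[Z_1,\zeta]=\mathfrak m$, and $\|\zeta\|_2\le2\|a\|_2$ by Bessel's inequality. Gaussian integration by parts gives $r(t)=-\E[\zeta g'(t)]$. Lemma \ref{lem:local} gives $|g^{(k)}|\le CL^{k/2}$ and $\E|g^{(k)}|\le CL^{k/2}v\Lambda^{k-1}$. By H\"older's inequality,
\begin{equation}\label{CM}
|r|+|r'|/\sqrt L\le C\|a\|_2\sqrt L\,v^{0.8},\qquad\E[\zeta^2|g''|]\le C\|a\|_2^2Lv^{0.8}.
\end{equation}

\begin{lemma}\label{lem:pert}
Let $a=\sum_ia_i$, where $a_i$ is a centered function of $X_i$ with $|a_i|\le n^{-2/3}$ and $\|a_i\|_4\le\nu\sqrt L/n$, and $\nu\le C\log(1/\Delta)$.
\begin{enumerate}
\item[(a)] For all $t$,
\[
P(T+a\le t)=G_S(t)+r(t)+O\big((\nu+\nu^2)\Delta v(t)^{1/2}+(1+\nu)L/n+\Delta^{6/5}\big).
\]
\item[(b)] The sample can be partitioned into three blocks as follows. Given the data outside any one block, $T+a$ lies in an interval of length $u$ with probability at most $C\{\sqrt Lu+(1+\nu)L/n\}$.
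\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|a\|_2\le\nu\sqrt{L/n}$ and $\cD_{S+a\one}(ue_j)\ge\cD_S(ue_j)-|u|\|a\|_2$. So $S+a\one$ is $\Omega$-regular with $\Omega=cn/\{(1+\nu)\sqrt L\}$. Splitting it into three blocks, we get (b) from Proposition \ref{prop:smooth} and Lemma \ref{lem:der}.

For (a), apply Proposition \ref{prop:comp} to the pairs $(S+a\one,\tilde V+\zeta\one)$ and $(S,\tilde V)$. For the second pair, $\Gamma_2=\Gamma_3=0$. For the first,
\[
\Gamma_2=(\E[a^2]-\E[\zeta^2])\one^{\otimes2},\qquad\Gamma_3=\sum_i\E[(n^{-1/2}X_i+a_i\one)^{\otimes3}-n^{-3/2}X_i^{\otimes3}].
\]
By H\"older's inequality, $|\ip{\Gamma_k,\mathsf T}|\le C(\nu+\nu^2)\Delta L^{-k/2}\|\mathsf T\|_*$ for $k=2,3$. The tensors $\Gamma_4$ of the two pairs differ by $O(\nu\sqrt L/n^{3/2})$ entrywise. Also $G_{\tilde V+\zeta\one}-G_{\tilde V}=\cO(\nu\sqrt\Delta)$, by conditioning on the Gaussian variables. Subtracting the two expansions and using \eqref{loc} and \eqref{star}, we find
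\[
G_{S+a\one}(t)-G_S(t)=G_{\tilde V+\zeta\one}(t)-G_{\tilde V}(t)+O\big((\nu+\nu^2)\Delta v(t)^{1/2}+\Delta^{6/5}\big).
\]
By Proposition \ref{prop:smooth} and Lemma \ref{lem:trunc}, the difference on the right is $\E[g(t-\zeta)]-F(t)+O(L/n)$. By Taylor's formula and \eqref{CM},
\[
\E[g(t-\zeta)]-F(t)=r(t)+O(\nu^2\Delta v(t)^{0.8}+\nu^3\Delta^{3/2}).
\]
Finally, apply Proposition \ref{prop:smooth} to $S+a\one$.
\end{proof}

\subsection{Expansion of the bootstrap distribution function}

Put $\delta=L/\sqrt n$ in case (a) of Theorem \ref{thm:main}, and $\delta=L^{3/2}/\sqrt n$ in case (b). Assume that $\delta$ is small. Let
\[
S^\circ=n^{-1/2}\sum_iw_iX_i,\qquad\hat G(x)=\E^*[H(S^\circ-x)],\qquad\bar G=\E[\hat G].
\]
Write $D_k=\overline{X^k}-M_k$ and $\mathring X_i=X_i^{\otimes2}-\E[X_i^{\otimes2}]$. Define
\begin{gather*}
U(t)=\frac{1-\gamma}{6\sqrt n}\ip{M_3,\nabla^3F(t)},\qquad A(t)=\tfrac12\ip{D_2,\nabla^2F(t)},\\
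B(t)=\tfrac12\ip{D_2,\nabla^2(\bar G-F)(t)}-\frac\gamma{6\sqrt n}\ip{D_3,\nabla^3\bar G(t)}+\frac1{4n^2}\sum_{i<k}\ip{\mathring X_i\otimes\mathring X_k,\nabla^4\bar G(t)},\\
Y(t)=-\tfrac12\ip{S^{\otimes2},\nabla^2\hat G(t)}+\tfrac\gamma2\ip{S\otimes\Sigma,\nabla^3\hat G(t)}.
\end{gather*}
Let $\iota=1$ for the empirical bootstrap and $\iota=0$ otherwise.

\begin{lemma}\label{lem:boot}
With probability at least $1-Cn^{-10}$, for all $t$,
\begin{equation}\label{B1}
\hat F(t)=\hat G(t)+\frac{Y(t)}n-\frac\iota{8n}\ip{\Sigma^{\otimes2},\nabla^4\hat G(t)}+O(L/n+\Delta^{6/5})=\hat G(t)+O(\Delta).
\end{equation}
For any interval $I$ of length at most $1/\sqrt L$,
\begin{equation}\label{B2}
\sup_I|\hat G-\bar G-A-B|=O_{30}(\Delta^{6/5}).
\end{equation}
Finally,
\begin{equation}\label{B3}
\bar G=G_S+\frac{1-\gamma}{6\sqrt n}\ip{M_3,\nabla^3G_S}+\frac{\E[w_1^4]-1}{24n}\ip{M_4,\nabla^4G_S}+\cO(\delta^2),
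\end{equation}
and the remainder is $\cO(\Delta^{6/5})$ in case (a).
\end{lemma}

\begin{proof}
By Hoeffding's inequality, $S^\circ$ and $S_n^*$ are regular given the data, except with probability $Ce^{-n^c}$. This remains true if up to three summands are deleted. Since $\sup\|\nabla^kH\|_1\le C_k\mu^k$, that exceptional event is negligible in moment bounds. By Bernstein's inequality, with probability $1-O(n^{-10})$ we also have $\|D_k\|_\infty\le C\sqrt{L/n}$ for $1\le k\le4$.

Let $\hat\varphi_j$ be the empirical characteristic function of the $j$-th coordinate. Then $n^{-1}\cD_{S_n^*}(\sqrt n\theta e_j)^2$ equals $1-|\hat\varphi_j(\theta)|^2$ for the empirical bootstrap. For the wild bootstrap it is at least $\E^*[1-|\hat\varphi_j((w_1-w_2)\theta)|]$. Condition \eqref{A2} extends to $c\le|\theta|\le\sqrt n$ by subadditivity. Hoeffding's inequality on a grid then gives $|\hat\varphi_j|\le1-c$ on this range for all $j$, with probability $1-O(n^{-10})$. Since $P(c\le|w_1-w_2|\le C)\ge c$, it follows that $S_n^*$ is $cn$-regular given the data.

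Apply Proposition \ref{prop:smooth} to $S_n^*$, and Proposition \ref{prop:comp} to $(S_n^*,S^\circ)$, conditionally on the data. Up to symmetrization and with entrywise errors,
\[
\Gamma_2=-\frac{S^{\otimes2}}n,\qquad\Gamma_3=-\frac{3\gamma}nS\otimes\Sigma+O(Ln^{-3/2}),\qquad\Gamma_4=-\frac{3\iota}n\Sigma^{\otimes2}+O(\sqrt Ln^{-3/2}).
\]
As $\|S\|_\infty\le C\sqrt L$, this proves \eqref{B1}. Proposition \ref{prop:comp} for the unconditional laws of $S^\circ$ and $S$ gives \eqref{B3}.

For \eqref{B2}, define
\[
\mathcal A_ig(x)=\E^*[g(x-w_iX_i/\sqrt n)]-\E[g(x-w_iX_i/\sqrt n)],
\]
with $g$ held fixed in both expectations. Let superscripts indicate deleted summands. The Hoeffding components of $\hat G$ of orders one and two are $\mathcal A_i\bar G^i$ and $\mathcal A_i\mathcal A_k\bar G^{ik}$. Its third differences are $\mathcal A_i\mathcal A_k\mathcal A_l\hat G^{ikl}$. If $g=\cO(1)$, then
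\[
\mathcal A_ig=\frac1{2n}\ip{\mathring X_i,\nabla^2g}-\frac\gamma{6n^{3/2}}\ip{X_i^{\otimes3}-\E[X_i^{\otimes3}],\nabla^3g}+\cO(\beta^4L^2),
\]
and the last two terms are $\cO(n^{-1/5}L/n)$. Since $\hat G^{ikl}$ is independent of $X_i,X_k,X_l$, the third differences have $L^{30}$ norm at most $C(L/n)^3$. By \eqref{ES}, the components of order at least three therefore contribute $O_{30}(\Delta^{3/2})$.

In the first two components, insert the last display, and replace $\bar G^i$ and $\bar G^{ik}$ by $\bar G+\cO(\beta^2L)$. By \eqref{ES}, the result is $A+B+O_{30}(\Delta^{6/5})$. The $t$-derivative of the error obeys the same bound with an extra factor $\sqrt L$, which gives uniformity on $I$.
\end{proof}

Combining \eqref{B3} with \eqref{three}, \eqref{loc} and \eqref{star}, we obtain
\[
\bar G(t)=F(t)+U(t)+O(\delta^2),\qquad\|\nabla^k(\bar G-F)(t)\|_*\le CL^{k/2}(\delta v(t)^{1/2}+\delta^{1.8}).
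\]
Hence \eqref{loc} and \eqref{ES} yield, for $k\ge0$,
\begin{equation}\label{sizes}
\begin{gathered}
|U^{(k)}|+\|A^{(k)}\|_{120}\le C\delta L^{k/2}v\Lambda^{k+2},\qquad\|A\|_{120}\le C\sqrt\Delta\,v\Lambda,\\
\|B\|_{30}\le C\delta^2(v^{1/2}+\delta^{0.8}),\qquad\|B'\|_{30}\le C\delta^2\sqrt L.
\end{gathered}
\end{equation}
These bounds also hold for any subsum of the sums defining $A$ and $B$.

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\alpha$, and put $p=1-\alpha$ and $t_0=c_p^V$. When no argument is shown, $f,v,\Lambda$ are evaluated at $t_0$. Set $a=A(t_0)/f$. Then $r(t_0)=R_V(\alpha)$ and $\|a\|_2\le C\Lambda\sqrt{L/n}$. Both facts also hold for untruncated data, with no smallness assumption on $\Delta$. So \eqref{CM} gives
\begin{equation}\label{Rb}
|R_V(\alpha)|\le C\sqrt\Delta\,\Lambda v^{0.8}.
\end{equation}
By Lemma \ref{lem:local}, $|Q_Z|+|R_Z|\le CL^{3/2}/\sqrt n$. The theorem is thus trivial unless $\delta$ is small. For small $\delta$, we first prove
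\begin{equation}\label{goal}
P(T\ge\hat c_p)=\alpha+U(t_0)-R_V(\alpha)+O(\delta^2).
\end{equation}
In case (a) we have $U=0$, so this is the assertion. We discard events of probability $O(\delta^3)$ without comment. In particular, a variable that is $O_{30}(\delta^{2.2})$ may be taken to be at most $\delta^{2.1}$.

\smallskip\noindent\textbf{Step 1: the case $v<\delta^{4/3}$.}
Let $t_\pm=c^V_{p\pm C_1\delta^2}$, taken to be $\pm\infty$ if the level leaves $(0,1)$. By \eqref{loc}, the derivative of $p'\mapsto v(c_{p'}^V)$ is at most $C\log(e+1/v(c_{p'}^V))$ in absolute value. Hence $v(t_\pm)\le2\delta^{4/3}$ when $t_\pm$ is finite.

By \eqref{sizes}, $U$, $A$ and $B$ are $O_{30}(\delta^{2.2})$ at such points. Lemma \ref{lem:boot} gives $|\hat F(t_\pm)-F(t_\pm)|\le C\delta^2$, so $t_-<\hat c_p\le t_+$ if $C_1$ is large. Theorem \ref{thm:ref} now gives $P(T\ge\hat c_p)=\alpha+O(\delta^2)$. By \eqref{sizes} and \eqref{Rb}, $U(t_0)$ and $R_V(\alpha)$ are $O(\delta^2)$. This proves \eqref{goal} in the present case.

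\smallskip\noindent\textbf{Step 2: the bootstrap quantile when $v\ge\delta^{4/3}$.}
Now $\Lambda\le C\log(1/\delta)\le CL$. On $I=\{t:|t-t_0|\le\delta^{0.6}/\sqrt L\}$ we have $f/2\le f(t)\le2f$. Lemma \ref{lem:pert} applies to $a$ with $\nu=C\Lambda$, and $(1+\nu)L/n\le C\Delta$.

Fix the three blocks of that lemma. Call $\Theta=\Theta_1+\Theta_2+\Theta_3$ \emph{split} if each $\Theta_l\ge0$ is a function of the data outside block $l$. A sum of terms that each involve at most two observations is bounded in absolute value by a split variable: assign each term to a block that it avoids, and take absolute values of the three subsums.

Apply this to $B(t_0)$. By \eqref{sizes}, $\sup_I|B-B(t_0)|=O_{30}(\delta^{2.6})$. So Lemma \ref{lem:boot} gives
\begin{equation}\label{lin}
\sup_I|\hat F-\tilde F|\le\epsilon+\Theta,\qquad\tilde F:=F+U+A+e_0,
\end{equation}
where $e_0=0$, $\epsilon=C\delta^2$, and $\Theta$ is split with $\|\Theta\|_{30}\le C\delta^2v^{1/2}$. For later use, we note that the rest of this step only needs constants satisfying $|e_0|\le C\delta^2v$ and $\delta^{2.1}\le\epsilon\le C\delta^2$.

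Put $t_1=t_0-\{U(t_0)+e_0\}/f$ and $s=t_1-a-t_0$. Then $\sqrt L\|s\|_{120}\le C\delta\Lambda^2$. By Taylor's formula,
\begin{equation}\label{quad}
\tilde F(t_1-a)=p+s\{U'(t_0)+A'(t_0)\}+\tfrac12f'(t_0)s^2+O_{30}(\delta^{2.2}).
\end{equation}
Write $s$ and $A'(t_0)$ as sums over the blocks. This bounds the two middle terms by a split variable whose $L^{30}$ norm is at most $C\delta^2v\Lambda^5\le C\delta^2v^{1/2}$. Add that variable to $\Theta$.

By \eqref{sizes}, $\sup_I|U'+A'|=O_{30}(\delta\Lambda^3f)$, so we may assume that $\tilde F'\ge f/3$ on $I$. By Markov's inequality, we may also assume that $|s|$ and $(\epsilon+\Theta)/f$ are at most $\delta^{0.65}/\sqrt L$. Then \eqref{lin} and \eqref{quad} give
\begin{equation}\label{quant}
|\hat c_p-(t_1-a)|\le C(\epsilon+\Theta)/f.
\end{equation}

\smallskip\noindent\textbf{Step 3: the probability when $v\ge\delta^{4/3}$.}
By \eqref{quant},
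\begin{equation}\label{band}
|P(T<\hat c_p)-P(T+a\le t_1)|\le P\big(|T+a-t_1|\le C(\epsilon+\Theta)/f\big)+C\delta^3.
\end{equation}
If $|t-t_1|\le C\delta^2/f$, then $\sqrt L|t-t_0|\le C(\delta\Lambda^2+\delta^2/v)$. For such $t$, Lemma \ref{lem:pert}(a), \eqref{three}, \eqref{loc} and \eqref{CM} give
\[
P(T+a\le t)=p+f\cdot(t-t_0)+R_V(\alpha)+O(\delta^2).
\]
In particular, $P(T+a\le t_1)=p-U(t_0)+R_V(\alpha)+O(\delta^2)$, and $P(|T+a-t_1|\le C\delta^2/f)\le C\delta^2$.

On the rest of the event in \eqref{band}, some $l$ satisfies $\Theta_l>\delta^2$ and $|T+a-t_1|\le C\Theta_l/f$. Condition on the data outside block $l$. By Lemma \ref{lem:pert}(b), this has probability at most
\[
\frac Cv\E[\Theta_l1\{\Theta_l>\delta^2\}]+C\Delta\le\frac{C\E[\Theta_l^2]}{v\delta^2}+C\Delta\le C\delta^2.
\]
This proves \eqref{goal}.

\smallskip\noindent\textbf{Step 4: passing from $V$ to $Z$ in case (b).}
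Since $U(t_0)=-(1-\gamma)Q_V(\alpha)$, it remains to show that $|Q_V-Q_Z|+|R_V-R_Z|\le C\delta^2$. For $W\in\{V,Z\}$, let $v_W,\Lambda_W$ be as in Lemma \ref{lem:local}.

Apply Proposition \ref{prop:comp}, in both directions, with $H(y)$ replaced by $P(y+Z/\sqrt2\le0)$, to $\tilde V-Z/\sqrt2$ and an $N(0,\Sigma/2)$ vector. With \eqref{star}, this gives for either choice of $W$
\begin{equation}\label{VZ}
\|\nabla^k(F_V-F_Z)(t)\|_*\le CL^{k/2}\{\delta v_W(t)\Lambda_W(t)^{k+2}+\delta^2\}.
\end{equation}
Also $|Q_W|+|R_W|\le C\delta v_W\Lambda_W^2$, evaluated at $c_p^W$. So we are done if $v_W(c_p^W)<\delta^{3/2}$ for both choices.

Otherwise choose $W$ with $v:=v_W(c_p^W)\ge\delta^{3/2}$. Put $\Lambda=\Lambda_W(c_p^W)$ and $\rho=\delta\Lambda^2+\delta^2/v\le C\sqrt\delta$. By \eqref{VZ} with $k=0$, $|c_p^V-c_p^Z|\le C\rho/\sqrt L$. Therefore
\[
\|\nabla^kF_V(c_p^V)-\nabla^kF_Z(c_p^Z)\|_*\le CL^{k/2}v\rho\Lambda^3\qquad(k=1,2,3).
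\]
Substituting in \eqref{QR}, we get $|Q_V-Q_Z|+|R_V-R_Z|\le C\delta v\rho\Lambda^5\le C\delta^2$. \qed

\subsection{Proof of Corollary \ref{cor:bless}}

Rescale so that $\sigma=1$, and let $\Psi=\nabla^2F(t_0)$. Since $R_V(\alpha)=\E[a\,S_n^\top\Psi\one]$, we have $|R_V(\alpha)|\le\sqrt K\|a\|_2|\Psi\one|$. Moreover $|\Psi\one|^2\le\|\Psi\|_1\max_j\|\nabla\partial_jF(t_0)\|_1$. By Lemma \ref{lem:local} and $v\Lambda^3\le C$,
\begin{equation}\label{Rs}
|R_V(\alpha)|\le C\sqrt{L^3/n}\,\Big\{\max_jP(V_j>t_0)+d^{-3}\Big\}^{1/2}.
\end{equation}
It suffices to prove that $P(V_j>t_0)\le C(d^{-1}+n^{-4})$.

Let $1\le u\le3\sqrt{\log n}$. The law of $V_j$ tilted by $e^{uV_j}$ has a Gaussian component, and hence a bounded density. Therefore
\[
P(V_j>u)\le Cu^{-1}e^{-u^2}\E[e^{uV_j}]\le Cu^{-1}e^{-u^2/2+Cu^3/\sqrt n}\le C\bar\Phi(u).
\]
So it is enough to show that $\bar\Phi(t_0)\le C/d$ or $t_0\ge3\sqrt{\log n}$.

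Suppose that $d>n^{C_0}$, where $C_0$ is large. Write $V$ as the sum of an $N(0,s^2I_d)$ vector, with $s=\sigma_*/2$, and an independent vector. The coordinate average of the latter has variance at most $K/d$. Log-concavity of $\Phi$ gives $\varepsilon\le F(t_0)\le K/d+\Phi((t_0+1)/s)^d$. Hence $t_0\ge c\sqrt{\log d}\ge3\sqrt{\log n}$.

If $d\le n^{C_0}$, then \eqref{VZ} gives $F_Z(t_0)\ge\varepsilon/2$. By \cite[Theorem 1]{CDP15}, if $Z$ has unit variances and $\Sigma\preceq KI_d$, then $\E\prod_jg_j(Z_j)\le\prod_j\|g_j(Z_j)\|_K$ for nonnegative $g_j$. Thus $\Phi(t_0)^{d/K}\ge\varepsilon/2$, and $\bar\Phi(t_0)\le C/d$. \qed

\subsection{Proof of Theorem \ref{thm:exact}}

We are in case (a), so $\delta^2=\Delta\asymp\log^2d/n$ and $U=0$.

\smallskip\noindent\textbf{Step 1: derivatives of $F$.}
Define $u$ by $\Phi(u)^d=1-\alpha$, so that $u^2\sim2\log d$. Let $F_0(x)=\prod_j\Phi(x_j)$. For a partition $\pi$ of $\{1,\dots,k\}$, let $\E_\pi$ average over indices $J_1,\dots,J_k$ that are equal within blocks of $\pi$, and independent and uniform across blocks. We have $d\,(\log\Phi)^{(m)}(u)\sim-\ell(-u)^m$. Fa\`a di Bruno's formula gives
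\begin{equation}\label{fdb}
\nabla^kF_0(u)=(1-\alpha)(-u)^k\sum_\pi(-\ell)^{|\pi|}\E_\pi[e_{J_1}\otimes\dots\otimes e_{J_k}]+o(L^{k/2})
\end{equation}
in $\|\cdot\|_1$.

Next we use Berman's comparison argument. Differentiate the Gaussian distribution function along the covariances $s\Sigma+(1-s)I_d$, and use the last bound of Lemma \ref{lem:local}. For $|t-u|\le1/\sqrt L$ and $k\ge0$, this gives
\[
\|\nabla^k(F_Z-F_0)(t)\|_1\le CL^{k/2+1}\sum_{j\ne l}|\Sigma_{jl}|\big\{e^{-t^2/(1+|\Sigma_{jl}|)}+d^{-3}\big\}=o(L^{k/2}).
\]
For the last estimate, note that $e^{-t^2}\le CL/d^2$ and $|\Sigma_{jl}|\le1-\sigma_*^2$. At most $100K^2d$ pairs have $|\Sigma_{jl}|>1/10$, and $\sum_{j,l}|\Sigma_{jl}|\le Kd^{3/2}$.

As in the proof of \eqref{VZ}, $\|\nabla^k(F-F_Z)\|_*\le CL^{k/2}(L^{3/2}\|M_3\|_\infty/\sqrt n+\Delta)=o(L^{k/2})$. Hence $t_0=u+o(L^{-1/2})$ and $v\asymp1$. Moreover, \eqref{fdb} holds in $\|\cdot\|_*$ for each of $\nabla^kF(t_0)$, $\nabla^kG_S(t_0)$ and $\nabla^k\bar G(t_0)$.

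The average $d^{-1}\sum_jX_{1j}$ tends to zero in every $L^p$, and $|X_1|^2/d\to1$ in $L^2$ by \eqref{weak}. Also $d^{-2}\sum_{j,k}\Sigma_{jk}^2\to0$. Consequently,
\begin{equation}\label{consts}
\begin{aligned}
\ip{M_4,\nabla^4F(t_0)}&=(1-\alpha)u^4\{-\ell m_4+3\ell^2+o(1)\},\\
\ip{\Sigma^{\otimes2},\nabla^4F(t_0)}&=(1-\alpha)u^4\{-\ell+\ell^2+o(1)\}.
\end{aligned}
\end{equation}

Let $J'$ be an independent copy of $J$. For every $\pi$, the average of $|\Cov[X_{1J_1}X_{1J_2},X_{1J_1'}X_{1J_2'}]|$ tends to zero. If $1$ and $2$ are in the same block, this is \eqref{weak}. Otherwise it follows from
\[
d^{-4}\sum_{j,k,l,m}\E[X_{1j}X_{1k}X_{1l}X_{1m}]^2=\E[(X_1\cdot X_2/d)^4]\to0,
\]
which holds because $X_1\cdot X_2/d$ has bounded moments and variance at most $K^2/d$. With \eqref{fdb}, we conclude that
\begin{equation}\label{small}
\|\ip{\mathring X_1,\nabla^2F(t_0)}\|_2=o(L),\qquad\|\ip{\mathring X_1\otimes\mathring X_2,\nabla^4\bar G(t_0)}\|_2=o(L^2).
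\end{equation}

\smallskip\noindent\textbf{Step 2: the correction terms in \eqref{B1}.}
Both vary by $O(\Delta\delta^{0.6})$ on $I$, so we evaluate them at $t_0$. Deleting observation $i$ changes $S$ by at most $\beta$ in each coordinate, and changes $\hat G$ by $\frac1{2n}\ip{X_i^{\otimes2},\nabla^2\hat G^i}+\cO(\beta^3L^{3/2})$. By \eqref{ES},
\[
\ip{\Sigma^{\otimes2},\nabla^4(\hat G-\bar G)(t_0)}=O_{30}(L^2\delta).
\]

Suppose that $L\le n^{1/4}$. Outside an event of probability $Cn^{-10}$, Proposition \ref{prop:comp} gives $\hat G-G_S=\cO(L^{3/2}/\sqrt n)=\cO(\Delta^{1/8})$. So we may replace $\hat G$ by $G_S$ in $Y(t_0)/n$ at a cost of $O(\Delta^{1.1})$. The resulting polynomial in $S$ is bounded by a split variable with $L^{30}$ norm $O(L^{3/2}/n)=o(\Delta)$.

Suppose instead that $L>n^{1/4}$. Write $Y(t_0)=S\cdot\Xi$, where $\Xi$ is the vector left after removing one factor $S$ from each term. With $\mathsf d_i$ as in \eqref{ES}, the deletion bounds give
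\[
\|\mathsf d_iY(t_0)\|_{30}\le C(\beta L^{3/2}+L^3/n),\qquad\E\|\mathsf d_i\Xi\|_1\le C(\beta L+\beta^2L^{5/2}).
\]
Also $\E[Y(t_0)]=n^{-1/2}\sum_i\E[X_i\cdot\mathsf d_i\Xi]$. Hence \eqref{ES} gives $\|Y(t_0)\|_{30}\le C(n^{3\kappa}L^{3/2}+L^2\delta)$, and so $Y(t_0)/n=O_{30}(\Delta^{1.1})$.

\smallskip\noindent\textbf{Step 3: conclusion.}
Put $e_1=G_S(t_0)-F(t_0)$. By \eqref{three} and \eqref{star}, $e_1=O(\Delta)$ and $G_S-F=e_1+o(\Delta)$ on $I$. Lemma \ref{lem:boot} and Step 2 show that \eqref{lin} holds with $\epsilon=o(\Delta)$ and
\[
e_0=e_1+\frac1{24n}\ip{(\E[w_1^4]-1)M_4-3\iota\Sigma^{\otimes2},\nabla^4F(t_0)}.
\]
By \eqref{small} and interpolation between $L^2$ and $L^{30}$, we may take $\nu=o(1)$ in Lemma \ref{lem:pert}.

The three terms of $B(t_0)$, and their subsums, have $L^2$ norms $O(\delta\Delta^{0.9})$, $O(L^{3/2}/n)$ and $o(\Delta)$. The split bound for \eqref{quad} has mean $o(\Delta)$ because $\nu=o(1)$. So \eqref{quant} holds with $\E[\Theta]=o(\Delta)$. By Lemma \ref{lem:pert}(b), the right side of \eqref{band} is $o(\Delta)$.

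The proof of Corollary \ref{cor:bless} gives $r(t_0)=O(L^{3/2}/n)=o(\Delta)$. Since $t_1=t_0-e_0/f$, Lemma \ref{lem:pert}(a) and \eqref{CM} yield
\[
P(T<\hat c_p)=G_S(t_1)+o(\Delta)=p+e_1-e_0+o(\Delta).
\]
The coverage error is therefore $e_0-e_1+o(\Delta)$. Insert \eqref{consts} and $u^4\sim4\log^2d$. \qed

\appendix
\section{Auxiliary inequalities}

\subsection{Vectors with a Gaussian component}

\begin{lemma}\label{lem:local}
Let $W=W_1+W_2$ with independent terms, where $W_1$ is centered Gaussian and $\Cov[W_1]\succeq\sigma_*^2I_d/4$. Put $v_W=f_W/\sqrt L$ and $\Lambda_W=\log(e+1/v_W)$. Then $F_{W_1}=\cO(1)$, and for $k\ge1$,
\[
\|\nabla^kF_W(t)\|_1\le\E\|\nabla^kF_{W_1}(t\one-W_2)\|_1\le C_kL^{k/2}v_W(t)\Lambda_W(t)^{k-1}.
\]
If $J$ is a set of one or two indices and $k\ge0$, then
\[
\|\nabla^k\partial_JF_W(t)\|_1\le C_kL^{(k+|J|)/2}\{P(W_j>t\text{ for all }j\in J)+d^{-3}\},
\]
where $W_j$ now denotes the $j$-th coordinate of $W$.
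\end{lemma}

\begin{proof}
Move part of $W_1$ into $W_2$ and rescale. It then suffices to bound the derivatives of $F_0(y)=\prod_j\Phi(y_j)$ pointwise and take expectations.

Put $N_0=\sum_j\phi(y_j)/\Phi(y_j)$, so that $\|\nabla F_0\|_1=F_0N_0$. The Mills ratio inequality gives $\phi/\Phi\le C\sqrt L(1/d-\log\Phi)$. Hence $N_0\le C\sqrt L\log(e/F_0)$.

Fix $\Lambda\ge1$, and let $\rho=C_k\sqrt{L+\Lambda}$ with $C_k$ large. An entry of $\nabla^kF_0$ is at most $Ce^{-\Lambda}d^{-k}$ if some differentiated coordinate has $|y_j|>\rho$. For the other entries, use $|\Phi^{(m)}|\le C\rho^{m-1}\phi$ on $[-\rho,\rho]$. This gives
\[
\|\nabla^kF_0\|_1\le CF_0N_0(\rho+N_0)^{k-1}+Ce^{-\Lambda}.
\]
Separating the cases $F_0\ge e^{-2\Lambda}$ and $F_0<e^{-2\Lambda}$, we get
\[
\|\nabla^kF_0\|_1\le C(\sqrt L\Lambda)^{k-1}\|\nabla F_0\|_1+CL^{k/2}e^{-\Lambda},\qquad\|\nabla F_0\|_1\le C\sqrt L.
\]
The choices $\Lambda=1$ and $\Lambda=\Lambda_W(t)$ give the first two claims. For the last, use Leibniz's rule, the bound $|\Phi^{(m)}|\le C_mL^{m/2}(\bar\Phi+d^{-3})$ on the coordinates in $J$, and the first claim on the other coordinates.
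\end{proof}

\subsection{Interpolation and moment inequalities}

\begin{lemma}\label{lem:LK}
If $g=\cO(1)$ and $\sup|g|\le Ca$ with $a\ge n^{-10}$, then $\|\nabla^kg\|_*\le C_kL^{k/2}n^{1/10}a$.
\end{lemma}

\begin{proof}
The Landau--Kolmogorov inequality on $\mathbb R$ states that $\|\psi^{(k)}\|_\infty\le C_m\|\psi\|_\infty^{1-k/m}\|\psi^{(m)}\|_\infty^{k/m}$. Apply it along lines with $m=200k$, and polarize. This gives
\[
|\ip{u_1\otimes\dots\otimes u_k,\nabla^kg}|\le CL^{k/2}n^{1/20}a\prod_l\|u_l\|_\infty.
\]
Now clip the coordinates of $Y_1,\dots,Y_k$ at $\log^2n$. This changes each entry of $Y_1\otimes\dots\otimes Y_k$ by $O(n^{-10})$ in $L^{30}$, and $\|\nabla^kg\|_1\le CL^{k/2}$.
\end{proof}

Let $Y$ be a function of independent variables, and let $\mathsf d_iY$ be $Y$ minus its expectation over the $i$-th variable. Let $Y_{\ge m}$ be the sum of the Hoeffding components of $Y$ of order at least $m$. For $p\ge2$,
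\begin{equation}\label{ES}
\|Y_{\ge m}\|_p^2\le C_{p,m}\sum_{i_1<\dots<i_m}\|\mathsf d_{i_1}\cdots\mathsf d_{i_m}Y\|_p^2.
\end{equation}
Indeed, $Y_{\ge m}$ is the sum over $i_1<\dots<i_m$ of $\mathsf d_{i_1}\cdots\mathsf d_{i_m}Y$ averaged over all variables with index below $i_m$ other than $i_1,\dots,i_{m-1}$. Each of the $m$ nested sums consists of reverse martingale differences. Apply Burkholder's inequality $\|\sum_iZ_i\|_p^2\le C_p\sum_i\|Z_i\|_p^2$ to each of them.

\subsection{Stein kernels and Cram\'er's condition}

\begin{lemma}\label{lem:stein}
Assume \eqref{A1}. Suppose that each $X_i$ has a Stein kernel $\tau_i$, meaning that $\E[X_i\cdot\nabla g(X_i)]=\E[\ip{\tau_i(X_i),\nabla^2g(X_i)}]$ for all $g\in C_b^2$. If $\|\tau_{i,jj}(X_i)\|_2\le Cb^2$ for all $i,j$, then \eqref{A2} holds with $\eta$ depending only on $b/\sigma_*$.
\end{lemma}

\begin{proof}
Write $X=X_{ij}$, $\tau=\tau_{i,jj}(X_i)$ and $\varphi=\E[e^{\ii\theta X}]$. Taking $g(x)=e^{\ii\theta x_j}$ gives $\E[Xe^{\ii\theta X}]=\ii\theta\E[\tau e^{\ii\theta X}]$. Letting $\theta\to0$ gives $\E[\tau]=\E[X^2]$. Hence
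\[
\E[X^2]=\bar\varphi\E[\tau e^{\ii\theta X}]+\E[\tau(1-\bar\varphi e^{\ii\theta X})]\le b/|\theta|+Cb^2(1-|\varphi|^2)^{1/2}.
\]
Averaging over $i$ proves the bound in \eqref{A2} for $|\theta|\ge2b/\sigma_*^2$. Subadditivity of $\cD_{S_n}$ extends it to $|\theta|\ge1/b$ with a smaller $\eta$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AHT98} N.~H. Anderson, P. Hall and D.~M. Titterington. Edgeworth expansions in very-high-dimensional problems. \emph{J. Statist. Plann. Inference} 70 (1998).
\bibitem{AL26} P.~M. Aronow and P. Lopatto. Optimal central limit theorem for bounded random variables in high dimensions. arXiv:2609.07067.
\bibitem{CDP15} W.-K. Chen, N. Dafnis and G. Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280 (2015).
\bibitem{CCK13} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41 (2013).
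\bibitem{CCK17} V. Chernozhukov, D. Chetverikov and K. Kato. Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45 (2017).
\bibitem{CCKK22} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.} 50 (2022).
\bibitem{CCKK26a} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
\bibitem{CCKK26b} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. High-dimensional Gaussian approximation over rectangles under a pairwise correlation gap. arXiv:2612.39623.
\bibitem{CCK23} V. Chernozhukov, D. Chetverikov and Y. Koike. Nearly optimal central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{Da26} D. Das. High-dimensional Edgeworth expansion and bootstrap coverage for componentwise self-normalized sums. arXiv:2612.33613.
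\bibitem{DZ20} H. Deng and C.-H. Zhang. Beyond Gaussian approximation: bootstrap for maxima of sums of independent random vectors. \emph{Ann. Statist.} 48 (2020).
\bibitem{FK21} X. Fang and Y. Koike. High-dimensional central limit theorems by Stein's method. \emph{Ann. Appl. Probab.} 31 (2021).
\bibitem{Ha92} P. Hall. \emph{The Bootstrap and Edgeworth Expansion}. Springer, 1992.
\bibitem{JM14} A. Javanmard and A. Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15 (2014).
\bibitem{JP26} M. Jirak and D. Peer. Edgeworth expansions for high-dimensional maxima: higher-order inference from pooled moments. arXiv:2612.50355.
\bibitem{Ko24} Y. Koike. High-dimensional bootstrap and asymptotic expansion. arXiv:2404.05006.
\bibitem{Lo22} M.~E. Lopes. Central limit theorem and bootstrap approximation in high dimensions: near $1/\sqrt n$ rates via implicit smoothing. \emph{Ann. Statist.} 50 (2022).
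\bibitem{LM26} M.~E. Lopes and R. Masini. High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
\bibitem{Ma93} E. Mammen. Bootstrap and wild bootstrap for high dimensional linear models. \emph{Ann. Statist.} 21 (1993).
\bibitem{SF26} F. Song and L. Feng. High dimensional bootstrap and asymptotic expansion for the $k$-th largest coordinate. arXiv:2604.04785.
\bibitem{Zh20} M. Zhilova. Nonclassical Berry--Esseen inequalities and accuracy of the bootstrap. \emph{Ann. Statist.} 48 (2020).
\end{thebibliography}

\end{document}
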